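\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Ballisticity criteria with a fixed probability threshold\\ for random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For random walk in a uniformly elliptic i.i.d.\ environment on $\Z^d$, $d\ge2$, the known finite-volume characterizations of Sznitman's condition $(T)$ require some probability or moment to be polynomially small in the size of a box. We give criteria in which the exceptional environments may have a fixed probability, however large the box. The first is scale invariant. If in one ball of arbitrary radius, with probability $1-\varepsilon$, all quenched exit laws have a drift and are non-degenerate, then $(T)$ holds, and $\varepsilon$ depends neither on the radius nor on the ellipticity constant. In particular, locally uniform convergence to a Brownian motion with drift implies $(T)$, with no assumption on the rate. Three further criteria are equivalent to $(T)$. One of them says that the stretched exponential bound of $(T)_\gamma$ is needed only for the quenched law, on an event of probability $1-\varepsilon$.
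\end{abstract}

\section{Introduction}

This paper asks how little one has to know about a random walk in random environment (RWRE) inside a finite region in order to conclude that it is ballistic. Let $d\ge2$. An \emph{environment} $\omega$ assigns to each $x\in\Z^d$ a probability vector $\omega(x)=(\omega(x,e))_{|e|=1}$. The \emph{quenched law} $P_{x,\omega}$ is that of the Markov chain $(X_n)$ started at $x$ which moves from $y$ to $y+e$ with probability $\omega(y,e)$. Under $\P$ the vectors $\omega(x)$ are i.i.d.\ and \emph{uniformly elliptic}: $\omega(x,e)\ge\kappa$ for some $\kappa>0$. The \emph{annealed law} is $P_x=\int P_{x,\omega}\,d\P$. We write $|\cdot|$ for the Euclidean norm, $B(x,r)=\{y\in\Z^d:|y-x|<r\}$, $B_r=B(0,r)$, and $T_U$ for the exit time of $U$.

Fix $l\in\mathbb S^{d-1}$. The walk is \emph{transient in direction $l$} if $X_n\cdot l\to\infty$ almost surely, and \emph{ballistic} if moreover $\liminf X_n\cdot l/n>0$. For $\gamma\in(0,1]$, Sznitman's condition $(T)_\gamma|l$ \cite{Sz01,Sz02} demands that, for all $b>0$ and all $l'$ near $l$, the $P_0$-probability of leaving $\{-bL<x\cdot l'<L\}$ on the negative side be at most $e^{-cL^\gamma}$ for some $c>0$ and all large $L$. Condition $(T)$ is $(T)_1$, and $(T')$ means that $(T)_\gamma$ holds for all $\gamma<1$. Either one implies ballisticity and a central limit theorem.

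The decay needed to obtain these conditions has been lowered repeatedly. Sznitman \cite{Sz02} derived $(T')$ from $(T)_\gamma$ for $\gamma>1/2$. Drewitz and Ram\'irez reached $\gamma>0.388$ in \cite{DR11}, and all $\gamma>0$ for $d\ge4$ in \cite{DR12}. Berger, Drewitz and Ram\'irez \cite{BDR} showed that a bound $L^{-M}$ with $M>15d+5$ in one large box is enough, and Guerra \cite{Gu} lowered this to $o(L^{1-d})$. Guerra and Ram\'irez \cite{GR} proved that $(T')$ implies $(T)$. Two recent preprints show that directional transience implies ballisticity \cite{OAI} and condition $(T)$ \cite{RRSW}.

The last two results are not finite-volume statements. Through the Borel--Cantelli lemma they apply when the probabilities of a wrong exit are summable over dyadic scales. The natural endpoint of this line of work is a criterion with no decay at all, like the finite-size criteria of percolation theory. Put
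$$
Y_r:=X_{T_{B(X_0,r)}}-X_0,\qquad r\ge1,
$$
so that $r\le|Y_r|<r+1$.

\begin{conjecture}\label{conj}
For each $\eta>0$ there is $\varepsilon(d,\eta)>0$ such that $(T)|l$ holds as soon as $P_0(Y_L\cdot l<\eta L)\le\varepsilon$ for one $L\ge L_0(d,\kappa,\eta)$.
\end{conjecture}

We do not prove this conjecture. We prove criteria which, like it, tolerate a fixed probability of exceptional environments, but which ask for more quenched information in the remaining ones. From now on $0<\eta\le1/(2\sqrt d)$. Call a site $x$ \emph{$r$-regular} if
$$
E_{x,\omega}[Y_r\cdot l]\ge\eta r
\qquad\text{and}\qquad
P_{x,\omega}(Y_r\cdot u\ge\eta r)\ge\eta\quad\text{for every }u\in\mathbb S^{d-1}.
$$

\begin{thm}\label{thmA}
There is $\varepsilon=\varepsilon(d,\eta)>0$ with the following property. If for some $r\ge1$
$$
\P(\text{every }x\in B_r\text{ is $r$-regular})\ge1-\varepsilon,
$$
then $(T)|l$ holds.
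\end{thm}

\begin{remark}
The point is that $\varepsilon$ depends on neither $r$ nor $\kappa$. Here are two consequences.

(a) Let $\P_n$ be uniformly elliptic i.i.d.\ laws, with any ellipticity constants, and let $r_n\ge1$. Suppose that the law of $Y_{r_n}/r_n$ under $P_{x,\omega}$ converges weakly to the exit law from the unit ball of a non-degenerate Brownian motion with drift $b$, uniformly in $x\in B_{r_n}$ and in $\P_n$-probability. If $b\cdot l>0$, then $\P_n$ satisfies $(T)|l$ for large $n$. Indeed, the limit law charges every open subset of the sphere, and its mean is a positive multiple of $b$.

(b) Take $r=1$. Suppose that with probability $1-\varepsilon$ all entries of $\omega(0)$, and its drift in direction $l$, are at least $\eta$. Then $(T)|l$ holds however small $\kappa$ is. This is false in dimension one.
\end{remark}

Theorem \ref{thmA} concerns a scale at which the walk can still move in all directions. The next theorem concerns scales at which it cannot. Let
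$$
\mathcal C:=\{z\in\R^d:z\cdot l\ge\eta|z|\},\qquad \tau_h:=\inf\{n:(X_n-X_0)\cdot l\ge h\},
$$
$$
a_h(x):=P_{x,\omega}(\tau_h<\infty,\ X_n-x\in\mathcal C\text{ for all }n\le\tau_h),
\qquad
\rho_r(x):=P_{x,\omega}(Y_r\cdot l<\eta r).
$$

\begin{thm}\label{thmB}
Let $\beta,\gamma\in(0,1)$. There are $\varepsilon=\varepsilon(d,\eta,\gamma)>0$ and $L_0=L_0(d,\kappa,\eta,\beta,\gamma)$ such that $(T)|l$ holds if any one of the following conditions is satisfied for some integer $L\ge L_0$.
\begin{enumerate}
\item[(A)] $\P\big(\min_{x\in B_L}a_L(x)<L^{-\beta}\big)\le\varepsilon$.
\item[(B)] $\P\big(a_L(0)<1/K\big)\le K^{-2d}$ for some $K$ with $(2\kappa^{-d})^8\le K\le L^{1/10}$.
\item[(C)] $\P\big(\max_{x\in B_r}\rho_r(x)>e^{-r^\gamma}\big)\le\varepsilon$ for all $r\in[L,L^{12/\gamma}]$.
\end{enumerate}
Conversely, if $(T)|l$ holds and $\eta$ is small enough, then (A), (B) and (C) hold for all large $L$.
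\end{thm}

\begin{remark}
Condition (C) is $(T)_\gamma$ in probability. Averaging it bounds the annealed probability of a wrong exit only by $\varepsilon+o(1)$. Condition (B) involves one starting point and one scale, and $K$ may stay bounded as $L$ grows. In (A), no exponent $\beta>1$ can work for all $\eta$, because the cone exponent of simple random walk \cite{DW} tends to $1$ as the cone opens to a half-space.

The closest earlier result to (A) is in \cite[Section 8]{RRSW}. There the polynomial condition is deduced from the estimates of \cite{OAI}, in which the half-space analogue of $a_L(0)$ is below $L^{-\beta}$ with superpolynomially small probability at all large scales.
\end{remark}

The difficulty with a fixed $\varepsilon$ is that an exceptional region of size $L$ can send the walk back $\kappa^{-cL}$ times, and during these attempts unlikely backward moves do occur. So uniform ellipticity cannot be used to cross such a region. For Theorem \ref{thmA} we steer the walk around it, in a renormalization scheme of the kind used in \cite{BK,Sz02,BDR}. For Theorem \ref{thmB} we show that it is much cheaper to cross than its size suggests. This uses a restarting argument taken from \cite{OAI}, where it gives a small negative moment of the quenched escape probability of a transient walk. We apply it in finite volume and without transience.

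Section \ref{sec2} recalls the polynomial condition, states three lemmas and deduces both theorems from them. The lemmas are proved in Section \ref{sec3}. Throughout, $C$ and $c$ are positive constants depending only on $d$ and $\eta$, unless we say otherwise.

\section{Preliminaries and proofs of the theorems}\label{sec2}

\subsection{The polynomial condition}

For $\theta\in(0,1)$ let
$$
W_\theta(z):=\theta|z|-z\cdot l .
$$
This function is subadditive, $|W_\theta(z)|\le2|z|$, and $\mathcal C=\{W_\eta\le0\}$. Fix a unit vector $e_*\in\Z^d$ with $e_*\cdot l\ge1/\sqrt d$, so that $W_\eta(e_*)\le-\eta$. Put $M:=15d+6$. We use the results of \cite{BDR} and \cite{GR} in the following form.

\begin{thm}[\cite{BDR,GR}]\label{poly}
For $\theta\in(0,1)$ there is $R_0=R_0(d,\kappa,\theta)$ such that $(T)|l$ holds if, for some $R\ge R_0$,
$$
P_0\Big(\max_{n\le T_{B_R}}W_\theta(X_n)\ge\theta R/8\Big)\le R^{-M}.
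$$
\end{thm}

To see that this follows from those papers, take an even integer $N\in[\theta R/2,3\theta R/4]$. Outside the displayed event, the walk reaches $\{x\cdot l\ge N\}$ before leaving $\{x\cdot l>-N/2\}\cap B_{N^2}$. By translation invariance this gives the one-box condition $(P)_M|l$ of \cite{BDR} at scale $N$. That condition implies $(T')|l$ by \cite{BDR}, and hence $(T)|l$ by \cite{GR}.

\subsection{Three estimates}

Let $b_h(x)$ be defined like $a_h(x)$, with the half-space $\{z\cdot l\ge0\}$ in place of $\mathcal C$. Then $b_h\ge a_h$, and both are non-increasing in $h$. The first lemma turns one bound on the law of these crossing probabilities into a bound on their whole lower tail.

\begin{lem}\label{restart}
Let $g$ denote either $a$ or $b$, and let $H\in\N$. For $s\in(0,1]$ put
$$
\pi(s):=\sup_\nu\,\P\Big(\sum_y\nu(y)g_H(y)<s\Big),
$$
where $\nu$ runs over the deterministic probability measures on $\Z^d$. Then for all integers $j,m\ge1$,
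\begin{equation}\label{tails}
\P\big(g_H(0)<(\kappa^ds)^{j+1}\big)\le\pi(s)^j,
\qquad
\P\big(g_{mH}(0)<s^m\big)\le m\,\pi(s).
\end{equation}
Moreover, if $q>0$ and $\P(g_H(0)\ge q)\ge p>0$, then
\begin{equation}\label{pibounds}
\pi(q/2)\le2(1-p),\qquad \pi(pq/2)\le1-p/2 .
\end{equation}
\end{lem}

The second lemma gives $(T)$ when a typical wrong exit is much less likely than the crossing of an atypical region.

\begin{lem}\label{compare}
For $\theta\in(0,1)$ there is $\varepsilon_1=\varepsilon_1(d,\theta)>0$ with the following property. Let $\delta\in(0,1)$, $\ell\ge\ell_*(d,\kappa,\theta,\delta)$, $t\ge\ell^\delta$ and $0\in U\subset B_\ell$. Call $x$ \emph{tight} if
$$
P_{x,\omega}\big((X_{T_{x+U}}-x)\cdot l<\theta\ell\big)\le e^{-t}.
$$
Then $(T)|l$ holds provided that
\begin{enumerate}
\item[(i)] $\P(\text{some }x\in B_\ell\text{ is not tight})\le\varepsilon_1$, and
\item[(ii)] $\P(b_H(0)<e^{-t/2})\le\exp(-\ell^{\delta/2})$ for some $H\ge3\ell^{1+\delta}$.
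\end{enumerate}
\end{lem}

The third lemma is deterministic. Given $r\ge1$ and $N_0>1$, set
$$
N_{k+1}:=N_k^{3/2},\qquad \ell_k:=rN_k .
$$
A site $x$ is \emph{$0$-good} if all sites of $B(x,2\ell_0)$ are $r$-regular. It is \emph{$(k+1)$-good} if any two sites of $B(x,2\ell_{k+1})$ which are not $k$-good lie within distance $10\ell_k$ of each other.

\begin{lem}\label{renorm}
If $N_0$ is large enough in terms of $d$ and $\eta$, then for all $r\ge1$, all $k\ge0$ and every $(k+1)$-good site $x$,
$$
P_{x,\omega}\Big(\max_{n\le T_{B(x,\ell_{k+1})}}W_{\eta/8}(X_n-x)\ge N_k^{-1/16}\ell_{k+1}\Big)\le\exp(-N_k^{9/8}).
$$
\end{lem}

\subsection{Proof of Theorem \ref{thmA}}

Fix a large $N_0=N_0(d,\eta)$. By induction, whether $x$ is $k$-good depends only on the environment in $B(x,3\ell_k)$. Let $p_k$ be the probability that some site of $B_{\ell_k}$ is not $k$-good. Covering $B_{3\ell_0}$ by translates of $B_r$ gives $p_0\le CN_0^d\varepsilon$.

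Now cover $B_{3\ell_{k+1}}$ by $CN_k^{d/2}$ balls $B(z,\ell_k)$ with $z\in\Z^d$. If some site of $B_{\ell_{k+1}}$ is not $(k+1)$-good, then two of these balls, with centres more than $8\ell_k$ apart, contain sites which are not $k$-good. For a given pair of balls these two events are independent. Hence
$$
p_{k+1}\le CN_k^d\,p_k^2\le N_k^{d+1}p_k^2 .
$$
Choose $\varepsilon$ so that $p_0\le N_0^{-2M}$. Since $d+1-4M\le-3M$, induction gives $p_k\le N_k^{-2M}$ for all $k$.

Take $R=\ell_{k+1}$ and $\theta=\eta/8$. For large $k$ we have $N_k^{-1/16}\le\theta/8$, so by Lemma \ref{renorm} the probability in Theorem \ref{poly} is at most $N_{k+1}^{-2M}+\exp(-N_k^{9/8})$. As $r$ and $\kappa$ are fixed, for large $k$ this is at most $R^{-M}$ and $R\ge R_0$. \qed

\subsection{Proof of Theorem \ref{thmB}}

All inequalities below are for $L$ large.

\paragraph{(A) implies $(T)$.}
We apply Lemma \ref{compare} with
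$$
\ell=L,\qquad \theta=\frac{\eta}{4\sqrt d},\qquad \delta=\frac{1-\beta}5,\qquad t=L^{4\delta}.
$$
Let $f_1,\dots,f_{d-1}$ be an orthonormal basis of $l^\perp$, and let $\mathcal L$ be the set of vectors $l\pm\eta f_i$. Then $z\cdot l'\ge0$ for all $z\in\mathcal C$ and $l'\in\mathcal L$. With $h=\theta L$, put
$$
U:=\{z\in\Z^d:\ z\cdot l<h,\ z\cdot l'>-h\text{ for all }l'\in\mathcal L\}.
$$
For $z\in U$ we have $|z\cdot l|<h$ and $|z\cdot f_i|<2h/\eta$, so $U\subset B_L$.

Suppose that $a_L\ge L^{-\beta}$ on $x+U$. We claim that $x$ is tight. Write $T=T_{x+U}$ and fix $l'\in\mathcal L$. Let $0=\sigma_0<\sigma_1<\cdots$ be the times of the strict running minima of $X_n\cdot l'$. Given the path up to $\sigma_k<T$, with probability at least $L^{-\beta}$ the walk next gains height $L$ in direction $l$ while staying in $X_{\sigma_k}+\mathcal C$. Since $L\ge2h$, it then leaves $x+U$ before time $\sigma_{k+1}$. Therefore
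$$
P_{x,\omega}(\sigma_k\le T)\le(1-L^{-\beta})^k .
$$
One step changes $X_n\cdot l'$ by at most $2$. So $(X_T-x)\cdot l'\le-h$ forces $T=\sigma_k$ for some $k\ge h/2$. Summing over $l'$,
$$
P_{x,\omega}\big((X_T-x)\cdot l<h\big)\le2d\exp(-\theta L^{1-\beta}/2)\le e^{-t},
$$
which proves the claim. Since $B_{2L}$ is covered by $C$ translates of $B_L$, hypothesis (i) holds if $\varepsilon\le\varepsilon_1/C$.

We may assume $\varepsilon\le1/8$. Apply Lemma \ref{restart} to $a_L$. By (A) and \eqref{pibounds}, $\pi(1/(2L))\le1/4$. The first bound in \eqref{tails}, with $j=\lceil L^\delta\rceil$, gives
$$
\P\big(a_L(0)<e^{-L^{2\delta}}\big)\le e^{-L^\delta}.
$$
Using \eqref{pibounds} again, $\pi(\frac12e^{-L^{2\delta}})\le2e^{-L^\delta}$. The second bound in \eqref{tails}, with $m=\lceil3L^\delta\rceil$, now gives
$$
\P\big(a_{mL}(0)<e^{-5L^{3\delta}}\big)\le2me^{-L^\delta}.
$$
This implies (ii) with $H=mL$.

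\paragraph{(B) implies $(T)$.}
Apply Lemma \ref{restart} to $a_L$ with $s=1/(2K)$. By \eqref{pibounds} and the lower bound on $K$,
$$
\pi(s)\le2K^{-2d}\le K^{-1.9d},\qquad \kappa^ds\ge K^{-9/8}.
$$
Let $w=\log L/\log K\ge10$ and $j=\lfloor0.8w\rfloor-1$, so that $j\ge0.6w$. Then \eqref{tails} gives
$$
\P\big(a_L(0)<L^{-0.9}\big)\le L^{-1.14d}.
$$
A union bound over $B_L$ yields (A) with $\beta=0.9$.

\paragraph{(C) implies $(T)$.}
We apply Lemma \ref{compare} with
$$
\delta=\gamma/10,\qquad \ell=L^{1/\delta},\qquad U=B_\ell,\qquad \theta=\eta,\qquad t=\ell^\gamma,\qquad H=\lceil3\ell^{1+\delta}\rceil .
$$
Hypothesis (i) is the case $r=\ell$ of (C), if $\varepsilon\le\varepsilon_1$. For (ii) we first prove the seed estimate
\begin{equation}\label{seed}
\P\big(b_H(0)\ge e^{-\ell^{2\delta}}\big)\ge\ell^{-\delta}.
\end{equation}

Let $r_k=2^kL$ for $0\le k\le n$, where $n$ is the first index with $8r_n\ge H$. All these scales lie in $[L,L^{12/\gamma}]$, and $n+1\le3\log\ell$. Let $G_k$ be the event that
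$$
\rho_{r_k}(x)\le\tfrac12\quad\text{for all $x$ with $|x|\le20r_k/\eta$ and $4r_k\le x\cdot l<8r_k$.}
$$
By (C), $\P(G_k^c)\le C\varepsilon$. The event $G_k$ depends only on the environment in $\{3r_k<x\cdot l<9r_k\}$, so it is independent of the family $(G_j)_{|j-k|\ge2}$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} gives
$$
\P(G_0\cap\dots\cap G_n)\ge(1-4C\varepsilon)^{n+1}\ge\ell^{-\delta},
$$
if $\varepsilon$ is small in terms of $d$, $\eta$ and $\gamma$.

On this intersection, consider the following trajectories. The walk first takes $\lceil4\sqrt dL\rceil$ steps $e_*$, reaching height at least $4r_0$ in direction $l$. Then, for $k=0,\dots,n$ in turn, and as long as its height is below $8r_k$, it leaves the ball of radius $r_k$ around its position with a gain in height of at least $\eta r_k$. Stage $k$ has at most $5/\eta$ such moves. They all start at sites covered by $G_k$ and stay at positive height. Hence
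$$
b_H(0)\ge\kappa^{5\sqrt dL}\,2^{-5(n+1)/\eta}\ge e^{-\ell^{2\delta}},
$$
because $L=\ell^\delta$. This proves \eqref{seed}.

By \eqref{seed} and \eqref{pibounds}, $\pi(e^{-2\ell^{2\delta}})\le1-\ell^{-\delta}/2$ for $g=b$. Taking $j=\lceil\ell^{3\delta}\rceil$ in \eqref{tails} gives
$$
\P\big(b_H(0)<e^{-\ell^{6\delta}}\big)\le e^{-\ell^{2\delta}/2}.
$$
Since $6\delta<\gamma$, hypothesis (ii) follows.

\paragraph{The converse.}
Assume $(T)|l$. Here constants may depend on $\P$. We use two known facts.

First, by \cite[Theorem 1.1 and Corollary 1.5]{Sz02}, recalled in \cite[Section 2.2]{DR11}, the walk has an asymptotic direction $\hat v$ with $\hat v\cdot l>0$. For each $l'$ with $l'\cdot\hat v>0$ and each $\gamma'<1$, the largest distance $X^*$ from the origin up to the first regeneration time in direction $l'$ satisfies $E_0\exp(c(X^*)^{\gamma'})<\infty$ for some $c>0$.

Take $\eta<\hat v\cdot l/2$. Choose finitely many vectors $u_i$ whose convex hull contains the unit ball, and such that each $l_i=l-2\eta u_i$ has $l_i\cdot\hat v>0$. Then $W_{2\eta}(z)\le\max_i(-z\cdot l_i)$. The minimum of $X_n\cdot l_i$ is attained before the first regeneration time in direction $l_i$. So for every $\gamma'<1$ and all large $h$,
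\begin{equation}\label{cone}
P_0\Big(\sup_nW_{2\eta}(X_n)\ge h\Big)\le e^{-h^{\gamma'}}.
\end{equation}
As $Y_r\cdot l<\eta r$ implies $W_{2\eta}(Y_r)\ge\eta r$, condition (C) follows from \eqref{cone} with $\gamma'>\gamma$, Markov's inequality and a union bound.

The second fact is the atypical exit estimate of \cite[Section 3]{Sz01} and \cite[Lemma 3.1 and Section 3.3]{DR11}. It provides $\alpha<1$ and $C_0$ such that, for large $r$, the following holds with $\P$-probability at least $1-e^{-r}$. With $P_{0,\omega}$-probability at least $e^{-r^\alpha}$, the walk comes within distance $C_0r^\alpha$ of $r\hat v$ while staying within distance $C_0r^\alpha$ of the segment $[0,r]\hat v$.

Fix $\alpha<\alpha'<\gamma'<1$ and let $r=(\log L)^{1/\alpha'}$. Let the walk take $m=\lceil2C_0r^\alpha/\eta\rceil$ steps $e_*$, and then cross the tube just described, translated by $me_*$. Both $W_\eta(e_*)$ and $W_\eta(\hat v)$ are at most $-\eta$. So the walk stays in $\mathcal C$ and arrives at a site $y$ with $|y|\le Cr$ and $W_\eta(y)\le-\eta r$. By \eqref{cone}, outside an event of probability $Cr^de^{-(\eta r)^{\gamma'}}$, the walk from every such $y$ stays in $\mathcal C$ forever with quenched probability at least $1/2$. Thus
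$$
\P\big(a_L(0)<\tfrac12\kappa^me^{-r^\alpha}\big)\le e^{-r}+Cr^de^{-(\eta r)^{\gamma'}}.
$$
The threshold on the left is $L^{-o(1)}$, and the right side decays faster than any power of $L$. This gives (A), and (B) with $K=L^{1/10}$. \qed

\section{Quenched crossing and exit estimates}\label{sec3}

\subsection{Proof of Lemma \ref{restart}}

For an integer $h\ge0$ let $u_h=g_h(0)$. Let $\nu_h$ be the quenched law of $X_{\tau_h}$ conditioned on the event defining $u_h$. Both are measurable with respect to $\mathcal F_h=\sigma(\omega(y):y\cdot l<h)$. The measure $\nu_h$ is carried by $\{y\cdot l\ge h\}$, and the family $(g_H(y))_{y\cdot l\ge h}$ is independent of $\mathcal F_h$.

The cone and the half-space are closed under addition and contain $e_*$. So the Markov property gives
$$
u_{h+1}\ge\kappa^du_h,\qquad u_{h+H}\ge u_h\sum_y\nu_h(y)g_H(y).
$$
Consequently
\begin{equation}\label{onestage}
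\P(u_{h+H}<su_h\mid\mathcal F_h)\le\pi(s).
\end{equation}
A union bound over $h=0,H,\dots,(m-1)H$ proves the second part of \eqref{tails}.

For the first part, let $\lambda=\kappa^ds$ and $h_j=\inf\{h:u_h<\lambda^j\}$ for $j\ge1$. This is an $(\mathcal F_h)$-stopping time, and $u_{h_j}\ge\kappa^d\lambda^j$ when it is finite. If $u_H<\lambda^{j+1}$, then $h_j\le H$ and $u_{h_j+H}\le u_H<su_{h_j}$. By \eqref{onestage},
$$
\P(u_H<\lambda^{j+1})\le\pi(s)\,\P(h_j\le H)=\pi(s)\,\P(u_H<\lambda^j),
$$
and we iterate.

Finally, $Z=\nu\{y:g_H(y)\ge q\}$ takes values in $[0,1]$ and has mean at least $p$. So $\P(Z<1/2)\le2(1-p)$ and $\P(Z\ge p/2)\ge p/2$. Since $\sum_y\nu(y)g_H(y)\ge qZ$, this proves \eqref{pibounds}. \qed

\subsection{Proof of Lemma \ref{compare}}

Let $R=\ell^{1+\delta}$ and $m_0=\lceil\ell^{\delta/2}\rceil$. Put $S_0=0$ and $x_i=X_{S_i}$, and let $S_{i+1}$ be the first time after $S_i$ at which the walk is outside $x_i+U$. Between $S_i$ and $S_{i+1}$ the walk stays within distance $2\ell$ of $x_i$. Call $i$ a \emph{slip} if $S_i<T_{B_R}$, the site $x_i$ is tight, and $(x_{i+1}-x_i)\cdot l<\theta\ell$.

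\paragraph{Slips are unlikely.}
By (ii), outside an event of probability $|B_R|\exp(-\ell^{\delta/2})$, we have $b_H(x+e_*)\ge e^{-t/2}$ for all $x\in B_R$. Then the walk from any $x\in B_R$ leaves $B_R$ without returning to $x$ with probability at least $\kappa e^{-t/2}$. It follows that
$$
P_{0,\omega}(\text{there is a slip})\le e^{-t}E_{0,\omega}T_{B_R}\le\kappa^{-1}|B_R|\,e^{-t/2}.
$$

\paragraph{Sites which are not tight are sparse along paths.}
Partition $\R^d$ into half-open cubes of side $\ell/\sqrt d$. Call a cube \emph{bad} if it contains a site which is not tight. By (i), this has probability at most $\varepsilon_1$. It depends only on the environment within distance $\ell$ of the cube. So there is $C_1=C_1(d)$ such that any $k$ distinct cubes are all bad with probability at most $\varepsilon_1^{k/C_1}$.

A \emph{chain} of length $m$ is a sequence of $m$ cubes, starting with that of the origin, in which consecutive cubes are at distance at most $3\ell$. There are at most $C_2^m$ such chains, with $C_2=C_2(d)$. The probability that one of them contains more than $\theta m/8$ distinct bad cubes is at most
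$$
(2C_2)^m\varepsilon_1^{\theta m/(8C_1)}\le e^{-m},
$$
if $\varepsilon_1$ is small. Thus, with probability at least $1-2e^{-m_0}$, this happens for no $m\ge m_0$.

\paragraph{Conclusion.}
Assume this event, and that there is no slip. Fix $n$ with $S_n<T_{B_R}$. We shorten the sequence $x_0,\dots,x_n$ by choosing indices $0=i_0<\dots<i_m=n$ as follows. Suppose $i_j<n$. If the cube of $x_{i_j}$ is not bad, let $i_{j+1}=i_j+1$. If it is bad, let $i_{j+1}=i'+1$, where $i'$ is the last index below $n$ with $x_{i'}$ in that cube.

Each increment $x_{i_{j+1}}-x_{i_j}$ has length at most $3\ell$, and those starting outside the bad cubes gain at least $\theta\ell$ in direction $l$. The cubes of $x_{i_0},\dots,x_{i_{m-1}}$ form a chain in which no bad cube is repeated. If $m\ge m_0$, the number $k$ of bad ones is at most $\theta m/8$, and therefore
$$
x_n\cdot l\ge\theta\ell(m-k)-3\ell k\ge\theta\ell m/2\ge\theta|x_n|/6 .
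$$
If $m<m_0$, then $|x_n|\le3\ell m_0$. In both cases $W_{\theta/6}(x_n)\le6\ell m_0$. Hence, for large $\ell$,
$$
\max_{j\le T_{B_R}}W_{\theta/6}(X_j)\le6\ell m_0+4\ell<\theta R/48 .
$$
The events we have excluded have annealed probability at most
$$
|B_R|\exp(-\ell^{\delta/2})+\kappa^{-1}|B_R|e^{-t/2}+2e^{-m_0}\le R^{-M}.
$$
Theorem \ref{poly}, with $\theta/6$ in place of $\theta$, finishes the proof. \qed

\subsection{Steering along a curve}

The \emph{$s$-skeleton} of the walk is the sequence of positions obtained by repeatedly leaving the ball of radius $s$ around the previous one. For $s\ge1$ its increments have length at most $2s$. Put $A:=4/\eta$.

\begin{lem}\label{steer}
Let $s\ge1$, and let $\Gamma$ be a curve of length $\Lambda$ starting at $y\in\Z^d$. Suppose that every site $w$ within distance $(A+1)s$ of $\Gamma$ satisfies
$$
P_{w,\omega}(Y_s\cdot u\ge\eta s)\ge p\quad\text{for all }u\in\mathbb S^{d-1}.
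$$
Then, with $P_{y,\omega}$-probability at least $p^{3(1+\Lambda/s)/\eta}$, the $s$-skeleton comes within distance $As$ of the end of $\Gamma$ while staying within distance $(A+1)s$ of $\Gamma$.
\end{lem}

\begin{proof}
Place at most $1+\Lambda/s$ targets along $\Gamma$, spaced by at most $s$, the last one at its end. Suppose the skeleton is at distance $\Delta\ge As$ from the current target. A move which gains $\eta s$ towards the target brings the squared distance to at most
$$
\Delta^2-2\eta s\Delta+4s^2\le(\Delta-\eta s/2)^2 .
$$
So at most $3/\eta$ such moves reduce a distance of at most $(A+1)s$ to one of at most $As$. We then pass to the next target.
\end{proof}

\subsection{Proof of Lemma \ref{renorm}}

Let $\delta_k=N_k^{-1/16}$, $\eta_0=\eta/4$ and $\eta_{k+1}=\eta_k-2\delta_k$. For large $N_0$, all $\eta_k$ exceed $\eta/8$. We show by induction that every $k$-good site $x$ satisfies
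\begin{align}
P_{x,\omega}(Y_{\ell_k}\cdot u\ge\eta\ell_k)&\ge\exp(-N_k^{9/8})\quad\text{for all }u\in\mathbb S^{d-1},\label{S}\\
P_{x,\omega}(Y_{\ell_k}\cdot l<\eta_k\ell_k)&\le\exp(-N_k^{3/4}).\label{D}
\end{align}
The lemma will be obtained in the course of the induction step. No constant below depends on $r$ or $\kappa$. Ellipticity is used only to know that the walk leaves finite sets.

\paragraph{The case $k=0$.}
Apply Lemma \ref{steer} with $s=r$ and $p=\eta$ to the segment from $x$ to $x+\frac32\ell_0u$. It gives the lower bound $e^{-CN_0}$ in \eqref{S}, which is enough.

As long as the $r$-skeleton is in $B(x,2\ell_0)$, its increments have conditional mean at least $\eta r$ in direction $l$. The walk leaves $B(x,\ell_0)$ during the $m$-th of these moves, for some $m\ge N_0/2$. By Azuma's inequality, summed over $m$, the first $m$ moves gain at least $\frac34\eta rm$, except with probability $Ce^{-cN_0}$. In that case $Y_{\ell_0}\cdot l\ge\frac38\eta\ell_0-4r\ge\eta_0\ell_0$. This proves \eqref{D}.

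\paragraph{Setting for the induction step.}
Assume \eqref{S} and \eqref{D} at level $k$, and let $x$ be $(k+1)$-good. Write $s=\ell_k$ and $D=(A+12)s$. There is a site $z$ such that all sites of $B(x,2\ell_{k+1})$ outside
$$
\mathcal O:=\{w:|w-z|\le10s\}
$$
are $k$-good. If a curve stays at distance at least $D$ from $z$, then its $(A+1)s$-neighbourhood misses $\mathcal O$.

\paragraph{Proof of \eqref{S} at level $k+1$.}
Wait until the walk is at a site $y\notin B(z,D)$. This happens almost surely, and until then the walk stays within distance $2D+1$ of $x$. Take the segment from $y$ to $y+\frac32\ell_{k+1}u$. If it passes through the ball of radius $D$ around $z$, replace the chord by a shortest arc of the bounding sphere, which is possible because $d\ge2$. If it ends inside that ball, cut it at the sphere.

By Lemma \ref{steer}, the walk follows this curve with probability at least
$$
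\exp(-CN_k^{1/2}N_k^{9/8})\ge\exp(-N_k^{27/16})=\exp(-N_{k+1}^{9/8}).
$$
It then leaves $B(x,\ell_{k+1})$ within distance $Cs$ of the ray $x+\R_+u$. So $Y_{\ell_{k+1}}\cdot u\ge\ell_{k+1}/2\ge\eta\ell_{k+1}$.

\paragraph{A supermartingale.}
Put $\theta=\eta_k-\delta_k$ and $\lambda=N_k^{3/4}/(5s)$. We always have $W_\theta(Y_s)\le4s$. If $Y_s\cdot l\ge\eta_ks$, then $W_\theta(Y_s)\le1-\delta_ks\le-\delta_ks/2$. By \eqref{D}, every $k$-good site $w$ therefore satisfies
$$
E_{w,\omega}\,e^{\lambda W_\theta(Y_s)}\le\exp(-\delta_kN_k^{3/4}/10)+\exp(-N_k^{3/4}/5)\le1 .
$$
A \emph{run} from a site $y$ is the $s$-skeleton $(y_i)$ started at $y$ and stopped when it first lies in $\mathcal O$ or outside $B(x,\ell_{k+1})$. Since $W_\theta$ is subadditive, $e^{\lambda W_\theta(y_i-y)}$ is a supermartingale along a run. Hence, for $v>0$,
\begin{equation}\label{run}
P_{y,\omega}\big(W_\theta(y_i-y)\ge v\text{ at some point of the run}\big)\le e^{-\lambda v}.
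\end{equation}

\paragraph{The number of runs.}
Decompose the walk from $x$ as follows. Start with a run from $x$. If a run ends outside $B(x,\ell_{k+1})$, stop. Otherwise it ends in $\mathcal O$; then wait until the walk leaves $B(z,D)$, and start a new run. This decomposition covers the time interval $[0,T_{B(x,\ell_{k+1})}]$.

Consider a run other than the first. Its existence implies $|z-x|\le\ell_{k+1}+10s$, and it starts at distance between $D$ and $D+1$ from $z$. Join its starting point to $z+Dl$ by a curve of length at most $Cs$ which stays at distance at least $D$ from $z$. By Lemma \ref{steer}, with probability at least $\exp(-CN_k^{9/8})$ the skeleton avoids $\mathcal O$ and reaches a site $y'$ within distance $As$ of $z+Dl$. For every $w\in\mathcal O$,
$$
W_\theta(w-y')\ge(y'-w)\cdot l\ge D-As-10s=2s .
$$
By \eqref{run}, a run from $y'$ reaches $\mathcal O$ with probability at most $e^{-2\lambda s}\le1/2$. So each run after the first is the last one with conditional probability at least $\frac12\exp(-CN_k^{9/8})$. The expected number of runs is therefore at most $1+2\exp(CN_k^{9/8})$.

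\paragraph{Conclusion.}
Let $h=\delta_k\ell_{k+1}$. Suppose that $W_\theta(y_i-y)<h/3$ throughout every run, where $y$ is the start of that run. The end of the first run, the waiting periods and the starts of all later runs lie within distance $Cs$ of each other. Between skeleton points the walk moves by at most $2s$. Subadditivity then gives
$$
W_\theta(X_n-x)\le2h/3+Cs<h\qquad\text{for all }n\le T_{B(x,\ell_{k+1})},
$$
because $h/s=N_k^{7/16}$. Now sum \eqref{run} over the runs, and use $\lambda h=N_k^{19/16}/5$. We obtain
$$
P_{x,\omega}\Big(\max_{n\le T_{B(x,\ell_{k+1})}}W_\theta(X_n-x)\ge h\Big)
\le\big(1+2e^{CN_k^{9/8}}\big)\,e^{-N_k^{19/16}/15}\le\exp(-N_k^{9/8}).
$$
As $W_{\eta/8}\le W_\theta$, this is the estimate of the lemma. Finally, $Y_{\ell_{k+1}}\cdot l<\eta_{k+1}\ell_{k+1}$ implies $W_\theta(Y_{\ell_{k+1}})\ge h$, and $N_k^{9/8}=N_{k+1}^{3/4}$. So \eqref{D} holds at level $k+1$, and the induction is complete. \qed

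\end{document}
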